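\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Perpendicular billiard orbits]{Boshernitzan's conjecture on\\ perpendicular billiard orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan conjectured that in a rational triangle every nonsingular
billiard orbit on the invariant surface of a perpendicular direction is
periodic. We prove this for every triangle whose angles are multiples of
$\pi/p$ with $p$ an odd prime, and show that the orbits form exactly
$(p+3)/2$ beams. Periodicity also holds for almost every polygon with such
angles. Some arithmetic hypothesis is needed: we verify by hand that the
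conjecture fails for a right triangle with denominator $30$, and we give an
irrational right triangle whose perpendicular orbits do not fill their
invariant surface.
\end{abstract}
\maketitle

\section{Introduction}

A billiard orbit in a polygon $P$ is a unit speed path made of straight
segments which reflects off the sides of $P$ like a ray of light. An orbit
which arrives at a vertex ends there and is called singular.

In a rational polygon periodic orbits exist \cite{Ma} and are dense in the
phase space \cite{BGKT}. A recent preprint of Forni \cite{Fo}, which we do not
use, announces a periodic orbit in every polygon. None of these results
describes the orbits in a given direction. The simplest periodic orbits which
can be located come from an observation in \cite{Bo,GSV}: an orbit which meets
a side at a right angle turns back along itself, so two such collisions make it
periodic. In a rational polygon Poincar\'e recurrence provides the second
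collision.

This argument applies only to orbits which have a perpendicular collision.
Their invariant surface could contain other orbits, and its genus is in general
large. Boshernitzan conjectured in 1992 that for a rational triangle all
nonsingular orbits on this surface are periodic (\cite{Bo}; we use the
formulation in \cite{Tr1}). For triangles with the lattice property this
follows from the Veech dichotomy \cite{Ve}. Troubetzkoy \cite{Tr1,Tr2}, building
on \cite{CHK}, studied the conjecture and its irrational analog for right
triangles. His arguments depend on the central symmetry of the rhombus formed by
four copies of the triangle.

Our main result is that {\em the conjecture is true for every triangle with
prime denominator} (Theorem \ref{triangle}). These triangles are dense in the
space of all triangles. No central symmetry is available for them. Instead we
use the arithmetic of the $p$th roots of unity to show that every generalized
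diagonal on the surface is homologous to its reversed mirror image, and a
topological argument to show that the two then coincide. The proof extends to
{\em almost every polygon with prime denominator} (Theorem \ref{polygon}) and
has a consequence for typical irrational polygons (Theorem \ref{generic}).
Finally we show that {\em without an arithmetic hypothesis both the conjecture
and the filling property claimed in \cite{Tr1} fail}
(Theorems \ref{thirty} and \ref{cubic}).

\section{Statement of results}

All polygons are simple and have no angle equal to $\pi$. Let $G$ be the group
generated by the linear parts of the reflections in the sides of $P$. The
{\em perpendicular surface} of a side is the invariant set of those unit vectors
whose direction is in the $G$-orbit of a normal to that side. An orbit is
{\em perpendicular} if it meets some side at a right angle. A {\em generalized
diagonal} is an orbit segment from a vertex to a vertex, and a {\em beam} is a
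maximal family of parallel periodic orbits. We stop orbits at all vertices,
including those of angle $\pi/m$.

If the angles of $P$ are multiples of $\pi/p$ for an odd prime $p$, then all the
sides have the same perpendicular surface.

\begin{theorem}\label{triangle}
Let $p$ be an odd prime and let $P$ be any triangle whose angles are integer
multiples of $\pi/p$. On the perpendicular surface of $P$
\begin{enumerate}
\item every nonsingular orbit is periodic and perpendicular,
\item every orbit which leaves a vertex meets a side at a right angle and
returns to the same vertex, and
\item the periodic orbits form exactly $(p+3)/2$ beams.
\end{enumerate}
\end{theorem}

Put $K=\Q(\cos(2\pi/p))$. If the angles of an $n$-gon are multiples of $\pi/p$,
then the condition that its boundary closes up consists of two independent
$K$-linear equations in the side lengths. The lengths therefore span a
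$K$-vector space of dimension at most $n-2$. Call the polygon {\em independent}
if the dimension equals $n-2$. Every such triangle is independent. For fixed
angles the other $n$-gons lie on countably many hyperplanes of the space of side
lengths, so almost every $n$-gon with these angles is independent.

\begin{theorem}\label{polygon}
Let $p$ be an odd prime and let $P$ be an independent $n$-gon whose angles are
integer multiples of $\pi/p$. Then statements (1) and (2) of Theorem
\ref{triangle} hold for $P$, and the number of beams is $((n-2)p+n)/2$.
\end{theorem}

The symmetry of generalized diagonals passes by approximation to almost every
polygon.

\begin{theorem}\label{generic}
Suppose that the coordinates of the vertices of $P$ are algebraically
independent over $\Q$. Then every generalized diagonal and every periodic orbit
on the perpendicular surface of a side is perpendicular.
\end{theorem}

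The restriction on the denominator in Theorem \ref{triangle} cannot be dropped.

\begin{theorem}\label{thirty}
In the right triangle with smaller angle $7\pi/30$, the nonsingular nonperiodic
orbits on the perpendicular surface of the longer leg have positive measure.
\end{theorem}

We do not claim the discovery of this example. To our recollection the
documentation of the software \cite{FS} reports a minimal component, found by
computer, for the isosceles triangle with angles $(7,7,16)\pi/30$, which is the
double of this right triangle. We give a proof which can be checked by hand. The
same analysis yields an irrational example.

\begin{theorem}\label{cubic}
Let $y$ be the root of $y^3-4y+1$ in $(0,1)$ and define
$\alpha\in(\frac{\pi}{6},\frac{\pi}{4})$ by $2\cos2\alpha=y$. The right triangle
with smaller angle $\alpha$ is irrational. All nonsingular orbits which meet its
longer leg at a right angle are periodic, and together they take only finitely
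many directions. In particular they are not dense in their invariant surface.
\end{theorem}

Theorem \ref{cubic} contradicts assertion (iii) of the abstract, and Lemma 12,
of the arXiv version of \cite{Tr1}. The argument given there, which is used again
in \cite{Tr2}, passes from a perpendicular beam to the region on the other side
of a generalized diagonal in its boundary. This step needs the diagonal itself to
be perpendicular. That is the property which we establish in order to prove
Theorem \ref{polygon}, and it fails in both examples. Theorem \ref{cubic} does
not contradict the density of the set of all periodic orbits.

\section{Definitions and proofs}

We refer to \cite{MT} for the unfolding construction and for basic facts about
translation surfaces.

Until the end of the proof of Theorem \ref{polygon}, let $P\subset\C$ be an
independent $n$-gon whose angles are multiples of $\pi/p$. Denote its vertices
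by $V_1,\dots,V_n$ and its sides by $e_j=[V_j,V_{j+1}]$, with indices modulo $n$.
Place $P$ so that $e_1$ is horizontal, and put $\zeta=e^{2\pi i/p}$. Since $p$
is odd, we can write
\[
V_{j+1}-V_j=\lambda_j\zeta^{k_j},\qquad \lambda_j\in\R\setminus\{0\},\quad
k_j\in\Z/p .
\]
Here $k_1=0$. Consecutive sides are not parallel, so
\begin{equation}\label{distinct}
k_{j-1}\ne k_j\quad\text{for every } j .
\end{equation}
Let $\rho(z)=\zeta z$ and $\sigma(z)=\bar z$. The reflection in $e_j$ has linear
part $\sigma_j=\rho^{2k_j}\sigma$. By \eqref{distinct} any two consecutive
$\sigma_j$ generate the dihedral group $G=\langle\rho,\sigma\rangle$ of
order $2p$.

Let $X$ be the surface obtained from $P\times G$ by identifying $(x,g)$ with
$(x,g\sigma_j)$ for $x\in e_j$. The maps $(x,g)\mapsto gx$ make it a closed
connected translation surface. The group $G$ acts on $X$ by left multiplication,
and the derivative of $g$ is $g$. Each vertex of $P$ has a single preimage in
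$X$, to which we give the same name, and we put $V=\{V_1,\dots,V_n\}\subset X$.
If the angle of $P$ at $V_j$ is $a_j\pi/p$, then the cone angle at $V_j$ is
$2\pi a_j$.

The $2p$ vectors $g^{-1}(i)$, $g\in G$, are distinct and include the normals to
all the sides. Sending $(x,g)$ to the vector $g^{-1}(i)$ at $x$ identifies the
upward vertical flow on $X$ with the billiard flow on the perpendicular surface.
Generalized diagonals correspond to {\em vertical saddle connections}, that is,
vertical segments which meet $V$ exactly in their endpoints. We orient them
upward.

Let $E_j$ be the edge $(e_j,\rho^{-k_j})$ of $X$, oriented from $V_j$ to
$V_{j+1}$. It is horizontal. The edges above $e_j$ are the $\rho^kE_j$,
$k\in\Z/p$, and none of the others is horizontal. Since
$\sigma\rho^{-k_j}=\rho^{-k_j}\sigma_j$, the edge $E_j$ is fixed pointwise by
$\sigma$. The fixed point set of $\sigma$ is thus the {\em mirror}
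\[
F=E_1\cup\dots\cup E_n .
\]
An orbit is perpendicular if and only if it crosses $F\setminus V$.

For $w\in H_1(X,V;\Q)$ write $\hol(w)=\int_w dz$. We begin with the arithmetic
part of the proof. The idea of controlling connections through rational
independence goes back to Keane \cite{Ke}. In our setting the symmetry $\sigma$
forces many connections, and we must show that there are no others.

\begin{lemma}\label{arithmetic}
Suppose that $w\in H_1(X,V;\Z)$ satisfies $\hol(w)=0$ and
$\partial w=2(V_b-V_a)$ for some $a,b$. Then $a=b$, and $w=0$ in $H_1(X,V;\Q)$.
\end{lemma}

\begin{proof}
The copies of $P$ form a cell decomposition of $X$ with vertex set $V$. Hence
$w$ is represented by a chain $\sum_j u_j(\rho)E_j$, where the $u_j$ are integer
polynomials. Up to sign, the boundaries of the $2$-cells are the images under
powers of $\rho$ of the two chains
\begin{equation}\label{faces}
\sum_j\rho^{k_j}E_j\qquad\text{and}\qquad\sum_j\rho^{-k_j}E_j .
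\end{equation}

We have $\hol(w)=\sum_j u_j(\zeta)\lambda_j$. The $\lambda_j$ are real and
$\Q(\zeta)=K\oplus K\,i\sin(2\pi/p)$, so they span a space of dimension $n-2$
over $\Q(\zeta)$ as well as over $K$. The kernel of the map
\[
\Q(\zeta)^n\to\C,\qquad (z_j)\mapsto\sum_j z_j\lambda_j ,
\]
therefore has dimension two. It contains the vectors $(\zeta^{k_j})$ and
$(\zeta^{-k_j})$, which are linearly independent by \eqref{distinct}. Thus there
are $\xi,\eta\in\Q(\zeta)$ with
\begin{equation}\label{kernel}
u_j(\zeta)=\xi\zeta^{k_j}+\eta\zeta^{-k_j}\qquad(1\le j\le n).
\end{equation}
Using $k_1=0$ to eliminate $\eta$, we obtain
\begin{equation}\label{eliminate}
u_j(\zeta)-\zeta^{-k_j}u_1(\zeta)
=\xi(\zeta-1)\cdot\zeta^{-k_j}\,\frac{\zeta^{2k_j}-1}{\zeta-1}.
\end{equation}
For $j=2$ the fraction is a unit of $\Z[\zeta]$, so $\xi(\zeta-1)\in\Z[\zeta]$.
Now reduce \eqref{eliminate} in the ring $\Z[\zeta]/(\zeta-1)=\Z/p$. The fraction
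becomes $2k_j$. Hence there is a $c\in\Z/p$, independent of $j$, such that
\[
u_j(1)\equiv u_1(1)+ck_j\pmod p .
\]
The coefficient of $V_j$ in $\partial w$ is
\[
u_{j-1}(1)-u_j(1)\equiv c\,(k_{j-1}-k_j)\pmod p .
\]
Since $n\ge3$, some vertex has coefficient zero in $2(V_b-V_a)$. By
\eqref{distinct} this gives $c=0$. All coefficients of $\partial w$ are then
divisible by the odd prime $p$, and so $a=b$.

It follows that $\partial w=0$, so all the $u_j(1)$ are equal to one integer
$u$. Evaluation at $1$ and at $\zeta$ is an isomorphism
$\Q[t]/(t^p-1)\to\Q\times\Q(\zeta)$. Let $f$ and $h$ correspond to $(u,\xi)$ and
$(0,\eta)$. By \eqref{kernel},
\[
u_j(\rho)=f(\rho)\rho^{k_j}+h(\rho)\rho^{-k_j}\quad\text{for every } j .
\]
Comparing with \eqref{faces}, we see that $w$ is a rational boundary.
\end{proof}

The second step is topological. If $v$ is a vertical saddle connection, we give
$\sigma v$ the orientation induced from $v$, so that it points downward.

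\begin{lemma}\label{topological}
Let $v$ be a vertical saddle connection such that $v+\sigma v=0$ in
$H_1(X,V;\Q)$. Then $v$ and $\sigma v$ are the same set.
\end{lemma}

\begin{proof}
Suppose that they are not. Both are vertical, so their interiors are disjoint.
Choose a cell decomposition of $X$ whose $1$-skeleton contains them. The cycle
$v+\sigma v$ bounds a rational $2$-chain. In other words there is a locally
constant function $m$ on $X'=X\setminus(v\cup\sigma v)$ whose value on the left
of $v$ exceeds its value on the right of $v$ by one, and likewise for $\sigma v$.

Let $U\subset X'$ be the set where $m$ is maximal. It contains neither the right
side of $v$ nor the right side of $\sigma v$. Hence
$\partial U=\varepsilon v+\varepsilon'\sigma v$ with
$\varepsilon,\varepsilon'\in\{0,1\}$, and these are not both zero because $X$ is
connected. A boundary has zero holonomy, while $\hol(\sigma v)=-\hol(v)\ne0$.
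Thus $\varepsilon=\varepsilon'=1$. This means that $U$ contains the left sides of
both curves and the right side of neither.

The map $\sigma$ reverses the orientation of $X$, so it takes the left side of
each curve to the right side of the other. The function $1_U+1_U\circ\sigma$ is
therefore equal to $1$ on both sides of both curves. It is locally constant on
$X'$, and every component of $X'$ is adjacent to one of the curves, so it is
identically $1$. Consequently $\sigma$ has no fixed point in $X'$. But the
horizontal edge $E_1$ is fixed pointwise and meets the two vertical curves in a
finite set. This is a contradiction.
\end{proof}

\begin{proposition}\label{midpoint}
Every vertical saddle connection of $X$ begins and ends at the same point of
$V$. Its interior meets the mirror $F$ exactly once, at its midpoint.
\end{proposition}

\begin{proof}
Let $v$ go from $V_a$ to $V_b$ and put $w=v+\sigma v$. Then $\hol(w)=0$, and
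$\partial w=2(V_b-V_a)$ because $\sigma$ fixes $V$ pointwise. Lemma
\ref{arithmetic} shows that $a=b$ and that Lemma \ref{topological} applies. Thus
$\sigma$ is an isometry of the segment $v$ which reverses its direction. Its only
fixed point in the interior of $v$ is the midpoint.
\end{proof}

\begin{proof}[Proof of Theorems \ref{triangle} and \ref{polygon}]
The first theorem is the case $n=3$ of the second. We use the standard
decomposition of a straight line flow on a closed translation surface \cite{MT}.
After $V$ and the finitely many vertical saddle connections are removed, there
remain finitely many components. Each is either a cylinder of periodic orbits or
a minimal component, in which every nonsingular orbit is dense.

Every component $C$ contains an open interval of $F$. This is clear if there is
no vertical saddle connection, since then $C=X\setminus V$. Otherwise $C$ is
adjacent to some vertical saddle connection, and $F$ crosses that connection
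transversally by Proposition \ref{midpoint}.

By Poincar\'e recurrence this interval contains a point $x$ with nonsingular
orbit such that $\phi_\tau x\in F$ for some $\tau>0$, where $\phi$ denotes the
vertical flow. As $\sigma\phi_t\sigma=\phi_{-t}$, we get
\[
\phi_{-\tau}x=\sigma\phi_\tau\sigma x=\phi_\tau x .
\]
Thus $x$ is periodic, and $C$ is a cylinder. Since all components are cylinders,
every vertical ray from a point of $V$ is a saddle connection. Statement (2) now
follows from Proposition \ref{midpoint}.

The edges of $F$ are horizontal and end only in $V$, so an edge which enters a
cylinder crosses it completely. Every periodic orbit therefore meets $F$, which
proves statement (1). Moreover $\sigma$ acts on each periodic orbit as a
reflection of a circle, and so has exactly two fixed points on it. Thus $F$ meets
each cylinder in exactly two intervals.

There are $a_j$ upward rays at $V_j$, so the number of vertical saddle
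connections is $\sum_j a_j=(n-2)p$. By Proposition \ref{midpoint} they cut the
$n$ edges of $F$ into $(n-2)p+n$ intervals. The number of cylinders is half of
this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $v$ be a generalized diagonal on the perpendicular surface of a side $e$.
Unfolding $v$ gives a segment between vertices of two copies of $P$. By
assumption it is parallel to the image of a normal to $e$ under a certain word in
the generators of $G$. Fix this word and the sequence of sides met by $v$. The
condition that the two vectors be parallel is then the vanishing of a rational
function, with rational coefficients, of the coordinates of the vertices. It
vanishes at $P$, and hence identically.

Every polygon $P'$ close enough to $P$ has a generalized diagonal $v'$ with the
same end vertices and the same sequence of sides as $v$. By what we have just
shown, $v'$ lies on the perpendicular surface of $e$ in $P'$. Choose $P'$ to be
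an independent polygon whose angles are multiples of $\pi/p$ for a large prime
$p$. By Theorem \ref{polygon} the diagonal $v'$ turns back along itself. So its
end vertices coincide, and its sequence of sides is a palindrome of odd length.
The same is then true of $v$. The endpoints of the unfolding of $v$ are therefore
mirror images in the middle side, and $v$ meets this side at a right angle.

A periodic orbit lies in a beam bounded by generalized diagonals of the same
surface. A perpendicular collision of one of these diagonals is shared by the
nearby orbits of the beam, and hence by all of its orbits.
\end{proof}

We now turn to the examples. Consider a right triangle with hypotenuse of length
one, smaller angle $\alpha$, and horizontal longer leg. As in \cite{CHK,Tr1}, we
reflect it in its legs to obtain a rhombus $R_0$. Call the two vertices with
angle $2\alpha$ {\em acute} and the other two {\em obtuse}. For $k\in\Z$ let
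$R_k$ be a copy of $R_0$ rotated by $2k\alpha$. It has two sides in the direction
$(2k-1)\alpha$, said to be of {\em type} $k-1$, and two in the direction
$(2k+1)\alpha$, of type $k$. Glue the sides of type $k$ of $R_k$ to those of
$R_{k+1}$ by translations, so that adjacent rhombi are mirror images of each
other. Acute vertices are then glued to acute vertices. The vertical flow on the
resulting surface projects to the billiard flow on the perpendicular surface of
the longer leg.

The horizontal width of a side of type $k$ is
\[
s_k=|\cos(2k+1)\alpha| .
\]
The leftmost and rightmost vertices of $R_k$ are the acute ones if
$\cos(2k-1)\alpha$ and $\cos(2k+1)\alpha$ have the same sign, and the obtuse ones
if the signs differ. Each side of $R_k$ ends at one of these two extreme
vertices, and we measure horizontal distance along the side from that end. Let
$s$ and $s'$ be the widths of the two types of sides. A vertical orbit which
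enters through a side of width $s$ at distance $x$ obeys the following rule.
\begin{itemize}
\item If $x<s'$, it leaves through a side of the other type at distance $x$.
\item If $x>s'$, it leaves through the other side of the same type at distance
$s+s'-x$. We then say that it is {\em turned back}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thirty}]
Here $\alpha=42^\circ$, and the widths $s_0,\dots,s_7$ are
\[
\cos42^\circ,\ \cos54^\circ,\ \cos30^\circ,\ \cos66^\circ,\ \cos18^\circ,\
\cos78^\circ,\ \cos6^\circ,\ 0 .
\]
The signs of $\cos(2k+1)\alpha$ for $0\le k\le6$ are $+,-,-,+,+,-,-$. The extreme
vertices are thus obtuse in $R_1,R_3,R_5$ and acute in $R_2,R_4,R_6$. Set
\begin{gather*}
r_0=0,\quad r_1=s_0-s_1,\quad r_2=r_1+s_2-s_3,\quad r_3=r_2+s_4-s_5,\\
l_1=s_0,\quad l_2=r_1+s_2,\quad l_3=r_2+s_4,\quad l_4=r_4=r_3+s_6 .
\end{gather*}
Parametrize the sides of types $0,1,\dots,6$, by horizontal length from the acute
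end to the obtuse end, using a coordinate $t$ in the respective intervals
\[
[0,l_1],\ [r_1,l_1],\ [r_1,l_2],\ [r_2,l_2],\ [r_2,l_3],\ [r_3,l_3],\ [r_3,l_4].
\]
These intervals are placed so that $t$ does not change when an orbit passes from
one type of side to the next. The rule above now takes the following form. An
orbit moving toward larger $k$ with $t\in(r_{j-1},r_j)$ is turned back in
$R_{2j-1}$, and $t$ is reflected in the midpoint of $(r_{j-1},r_j)$. This includes
$j=4$, since the sides of type $7$ are vertical. Call this involution $\mu$. An
orbit moving toward smaller $k$ with $t\in(l_j,l_{j+1})$ is turned back in
$R_{2j}$, and $t$ is reflected in the midpoint of $(l_j,l_{j+1})$. Call this
involution $\nu$. If instead $t<l_1$, the orbit arrives in $R_0$.

The cosines of three, or of five, equally spaced angles sum to zero. This gives
\[
s_4=s_0+s_5,\qquad s_6=s_1+s_3,\qquad s_0+s_2=s_3+s_5+s_6 .
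\]
It follows that $r_2=s_3+s_5$ and $r_3=r_2+l_1$. Put $u=2r_2$. Then
\[
l_1+u=r_2+r_3,\qquad u-l_2=l_3-r_3=s_5 ,
\]
and we have $r_2<l_1<l_2<u<r_3<l_3<l_4$; to two decimals these numbers are
$0.61$, $0.74$, $1.02$, $1.23$, $1.36$, $1.57$, $2.35$. Therefore $\mu$ preserves
$(l_1,u)$, and $\nu$ exchanges $(l_2,u)$ with $(r_3,l_3)$. Up to finitely many
points, the set
\[
J=(l_1,u)\cup(r_3,l_4)
\]
is invariant under both involutions. The corresponding orbits stay in finitely
many rhombi. If such an orbit projects to a periodic billiard orbit, it is itself
periodic, and its coordinate $t$ is periodic for $T=\nu\circ\mu$. Only countably
many orbits are singular, so it suffices to show that the nonperiodic points of
$T|_J$ have positive measure.

Put
\[
a=s_2-s_1,\qquad b=s_5,\qquad c=s_6-s_5,\qquad d=a+2b+c .
\]
Slide the two parts of $J$ together to identify $J$ with $(0,d)$. Then $\mu$
reflects each interval of the partition with endpoints $0,\,a+b,\,d$, and $\nu$
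reflects each interval of the partition with endpoints $0,\,a,\,a+2b,\,d$.

The number
\[
\frac{c-a}{b}=\frac{\cos6^\circ+\cos54^\circ-\cos30^\circ-\cos78^\circ}
{\cos78^\circ}
\]
is positive. The Galois automorphism which raises $60$th roots of unity to the
seventh power sends it to the negative number
\[
-\frac{\cos42^\circ+\cos18^\circ+\cos30^\circ+\cos6^\circ}{\cos6^\circ}.
\]
It is therefore irrational, and there is a $\Q$-linear map
$\psi\colon\Q a+\Q b+\Q c\to\Q$ with $\psi(b)=0$ and $\psi(a-c)=1$.

We finish with a form of the Sah--Arnoux--Fathi invariant \cite{Ar}, in the style
of McMullen's flux \cite{Mc}. The map $T$ is an interval exchange, so the function
$\psi(Tt-t)$ takes finitely many values. Its sum over any periodic orbit is zero.
If almost every point were periodic, its integral would vanish.

On an interval $(x,x')$ of its partition, each of our involutions is the map
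$t\mapsto x+x'-t$. Write $\mu(t)=M(t)-t$ and $\nu(t)=N(t)-t$. Then
$Tt-t=N(\mu t)-M(t)$, and since $\mu$ preserves length,
\[
\int_0^d\psi(Tt-t)\,dt=\int_0^d\psi(N(t))\,dt-\int_0^d\psi(M(t))\,dt .
\]
Let $\Omega(x',x)=x'\psi(x)-x\psi(x')$, an alternating $\Q$-bilinear form. An
interval $(x,x')$ contributes
\[
(x'-x)\psi(x+x')=x'\psi(x')-x\psi(x)+\Omega(x',x)
\]
to the corresponding integral on the right. The terms $x'\psi(x')-x\psi(x)$ add
up to $d\,\psi(d)$ for both partitions, and $\Omega(x',0)=0$. Hence
\begin{align*}
\int_0^d\psi(Tt-t)\,dt
&=\Omega(a+2b,a)+\Omega(d,a+2b)-\Omega(d,a+b)\\
&=\Omega(b,a-c)=b\ne0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
The polynomial $y^3-4y+1$ is irreducible over $\Q$ and has a root in $(-3,-2)$.
If $\alpha/\pi$ were rational, all conjugates of $2\cos2\alpha$ would lie in
$[-2,2]$. So the triangle is irrational.

Our root lies in $(0.25,0.26)$, whence $41^\circ<\alpha<42^\circ$. The signs of
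$\cos(2k+1)\alpha$ for $k=0,1,2,3$ are again $+,-,-,+$, and $s_0>s_1$. We have
\[
\frac{\cos3\alpha}{\cos\alpha}=y-1,\quad
\frac{\cos5\alpha}{\cos\alpha}=y^2-y-1,\quad
\frac{\cos7\alpha}{\cos\alpha}=y^3-y^2-2y+1 .
\]
The equation $y^3-4y+1=0$ thus says that
$\cos3\alpha=\cos5\alpha+\cos7\alpha$, that is, $s_2=s_1+s_3$. In particular
$s_2$ exceeds both $s_1$ and $s_3$, so the description of the flow in
$R_1,R_2,R_3$ given in the previous proof applies. This time
\[
r_2=s_0-s_1+s_2-s_3=s_0=l_1 .
\]

An orbit which leaves the longer leg at a right angle, at distance $t\in(0,l_1)$
from the acute vertex, enters $R_1$ with coordinate $t$. If $t<r_1$ it is turned
back in $R_1$. If $r_1<t<r_2=l_1$ it is turned back in $R_3$. In both cases its
new coordinate is less than $l_1$, so it arrives in $R_0$ and crosses the
horizontal diagonal. This is a second perpendicular collision. Every such
nonsingular orbit is therefore periodic, and consists of a segment in
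$R_0\cup\dots\cup R_3$ traversed in both senses. These rhombi account for
finitely many billiard directions, while the invariant surface of an irrational
triangle has infinitely many.
\end{proof}

\section{Extensions}

A right triangle with an acute angle in $(\pi/p)\Z$ is half of an isosceles
triangle with this base angle. Theorem \ref{triangle} therefore also gives
periodicity on the perpendicular surface of its hypotenuse and of the leg
adjacent to that angle.

Our results leave the conjecture open for odd composite denominators. Lemma
\ref{topological} does not use primality, but Lemma \ref{arithmetic} does. For a
composite denominator, the eigenspaces of the rotation which belong to
nonprimitive roots of unity in general contain further classes of zero holonomy.
We do not know how to exclude them, and Theorem \ref{thirty} shows that for even
denominators this is not always possible.

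Finally, although the triangles of Theorem \ref{triangle} are dense, their
perpendicular periodic orbits need not survive a perturbation of the angles. We
have thus not obtained the existence or the density of periodic orbits in any new
irrational triangle.

\begin{thebibliography}{BGKT}

\bibitem[Ar]{Ar} P.~Arnoux, \emph{\'Echanges d'intervalles et flots sur les
surfaces}, in: Th\'eorie ergodique, Monogr. Enseign. Math. 29 (1981), 5--38.

\bibitem[Bo]{Bo} M.~Boshernitzan, \emph{Billiards and rational periodic
directions in polygons}, Amer. Math. Monthly 99 (1992), 522--529.

\bibitem[BGKT]{BGKT} M.~Boshernitzan, G.~Galperin, T.~Kr\"uger and
S.~Troubetzkoy, \emph{Periodic billiard orbits are dense in rational polygons},
Trans. Amer. Math. Soc. 350 (1998), 3523--3535.

\bibitem[CHK]{CHK} B.~Cipra, R.~Hanson and A.~Kolan, \emph{Periodic trajectories
in right-triangle billiards}, Phys. Rev. E 52 (1995), 2066--2071.

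\bibitem[FS]{FS} V.~Delecroix, W.~P.~Hooper and J.~R\"uth, \emph{sage-flatsurf},
software and documentation.

\bibitem[Fo]{Fo} G.~Forni, \emph{Existence of a periodic orbit for billiards in
polygons}, arXiv:2606.10102.

\bibitem[GSV]{GSV} G.~Galperin, A.~Stepin and Ya.~Vorobets, \emph{Periodic
billiard trajectories in polygons: generating mechanisms}, Russian Math. Surveys
47 (1992), no.~3, 5--80.

\bibitem[Ke]{Ke} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141
(1975), 25--31.

\bibitem[Ma]{Ma} H.~Masur, \emph{Closed trajectories for quadratic differentials
with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat
structures}, Handbook of Dynamical Systems, Vol.~1A, North-Holland, 2002,
1015--1089.

\bibitem[Mc]{Mc} C.~McMullen, \emph{Teichm\"uller geodesics of infinite
complexity}, Acta Math. 191 (2003), 191--223.

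\bibitem[Tr1]{Tr1} S.~Troubetzkoy, \emph{Periodic billiard orbits in right
triangles}, arXiv:math/0405280.

\bibitem[Tr2]{Tr2} S.~Troubetzkoy, \emph{Periodic billiard orbits in right
triangles II}, arXiv:math/0505637.

\bibitem[Ve]{Ve} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein
series and an application to triangular billiards}, Invent. Math. 97 (1989),
553--583.

\end{thebibliography}

\end{document}
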